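# A short proof of Kelmer's variance theorem for cat maps on the 4-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelmer showed that, for a cat map of $\mathbb T^4$ with two rational invariant symplectic planes, the quantum variance of a Fourier mode in a Hecke basis is $N^{-k}+O(N^{-k-1})$. Here $k=1$ if the frequency lies in one of the planes, and $k=2$ otherwise. We prove the explicit bounds $(N+9)^{-k}\le S_2\le (N-1)^{-k}$ for every Hecke basis, directly from the definitions. The proof needs no description of the Hecke eigenfunctions or of their multiplicities. It uses only linear algebra, orthogonality of additive characters and the Cauchy–Schwarz inequality.

## 1. The theorem

We use the model of [K1]. Frequencies are row vectors $v=(v',v'')$, where $v'$ and $v''$ have two coordinates each. Matrices act on the right, and the symplectic form is $\omega(u,v)=u'\cdot v''-u''\cdot v'$.

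Let $A\in \mathrm{Sp}(4,\mathbb Z)$, $A\equiv I \pmod 2$, have four distinct eigenvalues, none a root of unity. Suppose that $\mathbb Q^4=W_1\oplus W_2$ is an orthogonal sum of $A$-invariant symplectic planes, and put $Z_i=W_i\cap\mathbb Z^4$.

Let $N$ be an odd prime. The function $e_n(x)=e^{2\pi i n\cdot x}$ is quantized on $L^2(\mathbb F_N^2)$ by
$$T_N(n)\phi(y)=e^{\pi i(n'\cdot n''+2n''\cdot y)/N}\phi(y+n'),$$
and $\mathrm{Op}_N(f)=\sum_n\hat f(n)T_N(n)$. The quantization of $B\in\mathrm{Sp}(4,\mathbb F_N)$ is a unitary operator $U(B)$, defined up to a phase by the Egorov identity
$$U(B)^{-1}T_N(n)U(B)=T_N(n\bar B).$$
Here $\bar B\equiv B\pmod N$ and $\bar B\equiv I\pmod 2$.

The *Hecke group* $C$ is a maximal commutative subgroup of $\mathrm{Sp}(4,\mathbb F_N)$ containing $A \bmod N$. A *Hecke basis* is an orthonormal basis $(\phi_j)$ in which all the *Hecke operators* $U(B)$, $B\in C$, are diagonal. The variance in this basis is
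$$S_2(f,N)=\frac1{N^2}\sum_{j=1}^{N^2}\Big|\langle \mathrm{Op}_N(f)\phi_j,\phi_j\rangle-\int_{\mathbb T^4}f\Big|^2 .$$

A little more notation lets us name the excluded primes. Put
$$Q(v)=\omega(v,vA),\qquad \tau_i=\operatorname{tr}(A|_{W_i}).$$
The $\tau_i$ are integers, and the hypotheses give $\tau_1\ne\tau_2$ and $\tau_i\neq\pm2$. Since $A+A^{-1}=\tau_i$ on $W_i$, the projections onto the two planes are
$$\pi_1=\frac{A+A^{-1}-\tau_2}{\tau_1-\tau_2},\qquad \pi_2=1-\pi_1. \tag{1}$$
For $n\in\mathbb Z^4$ put $n_i=n\pi_i$ and $q_i(n)=(\tau_1-\tau_2)^2Q(n_i)\in\mathbb Z$. If $n_i\ne0$, then $q_i(n)\ne0$. Otherwise $n_i$ would be an eigenvector of $A$ with a rational eigenvalue, which could only be $\pm1$.

**Theorem.** *Let $0\ne n\in\mathbb Z^4$. Let $k$ be the number of nonzero components $n_i$, so that $k=1$ if $n\in Z_1\cup Z_2$ and $k=2$ otherwise. Let $N\ge7$ be a prime dividing neither $(\tau_1-\tau_2)(\tau_1^2-4)(\tau_2^2-4)$ nor any nonzero $q_i(n)$. Then, in every Hecke basis,*
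$$\frac1{(N+9)^k}\ \le\ S_2(e_n,N)\ \le\ \frac1{(N-1)^k}.$$

Only finitely many primes are excluded. Hence $S_2(e_n,N)=N^{-k}+O(N^{-k-1})$ as $N\to\infty$ through primes, which is Theorem 1 of [K1].

## 2. Previous proofs and what is new

Hecke operators for cat maps were introduced by Kurlberg and Rudnick [KR1], who computed the variance on $\mathbb T^2$ in [KR2]. The shortest earlier proof of the asymptotic on $\mathbb T^4$ that I know is Kelmer's [K1], together with the part of [KR2] that it quotes. It has five steps.

1. Use uniqueness of the Heisenberg representation to factor the state space, the observables and the Hecke operators as tensor products.
2. Determine the multiplicities of the Hecke characters in each factor, separately for split and inert primes.
3. At split primes, write down eigenfunctions spanning the two-dimensional eigenspace, and bound the matrix elements between them.
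4. Compute the Hilbert–Schmidt norm of the Hecke average of the observable.
5. Estimate the effect of replacing the product basis by another Hecke basis.

The most general result I know is [K2, Theorem 4]. It treats smooth observables in every dimension, for maps with distinct eigenvalues and no invariant rational isotropic subspace. It also rests on the structure of the Hecke eigenspaces. Gurevich and Hadani [GH2] derive the multiplicities in step 2 from the character formula of the Weil representation.

**What is new.** We keep step 4, which by itself gives the upper bound. We replace steps 1, 2, 3 and 5 by one application of Cauchy–Schwarz against an explicit linear combination of Hecke operators. Such a combination is diagonal in every Hecke basis by definition, so multiple eigenspaces need no attention. Split and inert primes are treated together. The phases of the $U(B)$ play no role, and no Gauss sum is evaluated. The argument also gives explicit constants, independent of $A$, $n$ and the basis.

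**What is borrowed.** The Hecke average, and the description of Hecke orbits as conics in Lemma 1, are as in [KR2]. Lemma 2 is the known Gaussian formula for $U(B)$, without its normalizing constant. Its proof by averaging appears in [GH1, §3.1], where it is credited to Howe, and in [K2, §1.2]. The formula was applied to sums of matrix elements over spectral windows in [KRR], and recently to incidence bounds in [Z]. Both lemmas are proved in full below, and no result from the references is used.

## 3. Proof

### Notation

Put $V=\mathbb F_N^4$, and let $\chi(x)=(-1)^xe^{\pi i x/N}$, a nontrivial additive character of $\mathbb F_N$. The operator $T(v)=(-1)^{v'\cdot v''}T_N(v)$ acts by
$$T(v)\phi(y)=\chi(v'\cdot v''+2v''\cdot y)\,\phi(y+v'),$$
so it depends only on $v\in V$. This formula and the Egorov identity give
$$T(u)T(v)=\chi(\omega(u,v))\,T(u+v),\qquad U(B)^{-1}T(v)U(B)=T(vB). \tag{2}$$
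The formula also shows that $\operatorname{tr}T(v)=0$ for $v\ne0$. So the $N^4$ unitary operators $T(v)$ form an orthonormal basis of the space of all operators, for the inner product $\langle X,Y\rangle=N^{-2}\operatorname{tr}(XY^*)$. We write $\|\cdot\|$ for the corresponding norm.

Fix a Hecke basis. Let $P$ be the orthogonal projection that deletes the off-diagonal entries of an operator in this basis. Then
$$S_2(e_n,N)=\|PT(n)\|^2. \tag{3}$$

### Two facts about one plane

Reducing (1) modulo $N$ gives an orthogonal decomposition $V=E_1\oplus E_2$ into $A$-invariant symplectic planes. Let $E=E_i$ be one of them and $E'$ the other. Put
$$J=A-A^{-1},\qquad \Delta=\tau_i^2-4\ne 0,\qquad R=\{t\in\mathbb F_N:\Delta t^2\ne1\}.$$
The set $R$ omits at most two elements of $\mathbb F_N$. On $E$, the map $J=2A-\tau_i$ has trace $0$ and determinant $-\Delta$. Also $\omega(v,vA^{-1})=\omega(vA,v)=-Q(v)$. Thus, on $E$,
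$$\det(x+yJ)=x^2-\Delta y^2,\qquad \omega(v,vJ)=2Q(v). \tag{4}$$

We need only one property of the Hecke group.

> $(*)$ A polynomial in $J$ that has determinant $1$ on $E$, extended by the identity on $E'$, belongs to $C$.

Indeed, such a map is symplectic because $E$ is a plane. By (1) it is a polynomial in $A$ and $A^{-1}$, so it commutes with $C$. By maximality it lies in $C$.

**Lemma 1.** *Let $m\in E$ with $Q(m)\ne0$. The conic $\{v\in E:Q(v)=Q(m)\}$ has $|R|+1$ points. Each is of the form $mB$, where $B\in C$ is the identity on $E'$.*

*Proof.* Since $\omega(m,mJ)\ne0$, each $v\in E$ is uniquely $m(x+yJ)$. The map $x+yJ$ commutes with $A$ and multiplies $\omega|_E$ by its determinant, so $Q(v)=(x^2-\Delta y^2)Q(m)$. The conic is therefore given by $x^2-\Delta y^2=1$, and $(*)$ proves the second claim.

The only solution with $x=1$ is $(1,0)$. For $x\ne1$, write $y=t(x-1)$. The equation becomes $(\Delta t^2-1)(x-1)=2$, which has one solution if $t\in R$ and none otherwise. ∎

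**Lemma 2.** *For $t\in R$, the operator $G_t=\sum_{v\in E}\chi(tQ(v))\,T(v)$ is a scalar multiple of a Hecke operator.*

*Proof.* On $E$, both maps $1\pm tJ$ have determinant $1-\Delta t^2\ne0$. Let $B$ equal $-(1-tJ)^{-1}(1+tJ)$ on $E$ and the identity on $E'$. Then $B\in C$ by $(*)$.

Each $a\in V$ can be written uniquely as
$$a=\tfrac12v(1-tJ)+w\quad(v\in E,\ w\in E'),\qquad\text{and then}\qquad -aB=\tfrac12v(1+tJ)-w.$$
Hence $a-aB=v$ and $\omega(a,-aB)=\tfrac t2\,\omega(v,vJ)=tQ(v)$. By (2),
$$\chi(tQ(v))\,T(v)=T(a)T(-aB)=T(a)U(B)^{-1}T(a)^{-1}\,U(B).$$
Summing over $a\in V$ gives
$$N^2G_t=Y\,U(B),\qquad Y=\sum_{a\in V}T(a)U(B)^{-1}T(a)^{-1}.$$
Conjugation by any $T(u)$ permutes the terms of $Y$. So $Y$ commutes with a basis of the space of all operators, and is a scalar. ∎

### The upper bound

We now regard $n_i$ as an element of $E_i$. By the choice of $N$, each of the $k$ nonzero components satisfies $Q(n_i)\ne0$ in $\mathbb F_N$. For such a component let $\Omega_i=\{v\in E_i:Q(v)=Q(n_i)\}$. By Lemma 1,
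$$N-1\le|\Omega_i|\le N+1.$$
If $n_i=0$, let $\Omega_i=\{0\}$. Put
$$\Omega=\Omega_1+\Omega_2,\qquad D=\frac1{|\Omega|}\sum_{v\in\Omega}T(v).$$

By Lemma 1, each $v\in\Omega$ equals $nB$ for some $B\in C$. Conjugation by the diagonal unitary $U(B)$ does not change diagonal entries, so $PT(v)=PT(n)$. Therefore
$$\|PT(n)\|^2=\|PD\|^2\le\|D\|^2=\frac1{|\Omega|}\le\frac1{(N-1)^k}. \tag{5}$$

### The lower bound

If $n_i\ne0$, take the set $R$ belonging to $E_i$ and define
$$h_i(v)=\frac1{|R|}\sum_{t\in R}\chi\big(t(Q(v)-Q(n_i))\big),\qquad v\in E_i.$$
On $\Omega_i$ we have $h_i=1$. Off $\Omega_i$, the sum over all $t\in\mathbb F_N$ vanishes and at most two of its terms are missing, so $|h_i|\le2/(N-2)$. Since $N\ge7$,
$$\sum_{v\in E_i}|h_i(v)|^2\le N+1+\frac{4N^2}{(N-2)^2}\le N+9. \tag{6}$$
If $n_i=0$, let $h_i$ be the indicator function of $\{0\}$.

The operator $H_i=\sum_{v\in E_i}h_i(v)T(v)$ is either a linear combination of the $G_t$, $t\in R$, or the identity. By Lemma 2 it is diagonal. Hence so is the product, which by (2) and the orthogonality of $E_1$ and $E_2$ is
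$$H=H_1H_2=\sum_{v_1\in E_1,\ v_2\in E_2}h_1(v_1)h_2(v_2)\,T(v_1+v_2).$$
The coefficient of $T(n)$ in $H$ is $1$, and (6) gives $\|H\|^2\le(N+9)^k$. Since $PH=H$, Cauchy–Schwarz yields
$$1=|\langle T(n),H\rangle|^2=|\langle PT(n),H\rangle|^2\le (N+9)^k\,\|PT(n)\|^2.$$
Together with (3) and (5), this proves the theorem. ∎

## 4. Complement: smooth observables

The extension to smooth observables, stated in a remark in [K1] and proved in [K2], follows quickly because our constants are uniform.

Let $f\in C^\infty(\mathbb T^4)$ and $q=(q_1,q_2)$. For $0\ne\nu\in q(\mathbb Z^4)$, let $k(\nu)$ be the number of nonzero coordinates of $\nu$, and put
$$c_\nu=\sum_{q(n)=\nu}(-1)^{n'\cdot n''}\hat f(n),\qquad \sigma_k=\sum_{k(\nu)=k}|c_\nu|^2.$$

**Corollary.** *Let $k=1$ if $\sigma_1\neq0$, and $k=2$ otherwise. As $N\to\infty$ through primes, in every Hecke basis,*
$$S_2(f,N)=\sigma_kN^{-k}+O_{A,f}(N^{-k-1}).$$

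*Proof.* We have $S_2(f,N)=\|P(\mathrm{Op}_N(f)-\hat f(0))\|^2$. Frequencies with $|q(n)|_\infty>N/2$ satisfy $|n|\gg_A\sqrt N$. By the rapid decay of $\hat f$, discarding them changes $S_2$ and $\sigma_k$ by $O(N^{-3})$.

Once $N$ is large in terms of $A$, the theorem applies to every remaining $n\ne0$. The operator $D$ in (5) depends only on $\nu=q(n)$, and we call it $D_\nu$. Distinct remaining $\nu$ are distinct modulo $N$, so their sets $\Omega$ are disjoint and the $D_\nu$ are orthogonal.

By (5) and the theorem, both $\|D_\nu\|^2$ and $\|PD_\nu\|^2$ equal $N^{-k(\nu)}(1+O(1/N))$, uniformly in $\nu$. Hence $\|D_\nu-PD_\nu\|^2=O(N^{-k(\nu)-1})$.

Put $F=\sum c_\nu D_\nu$, summed over the remaining $\nu$. Orthogonality gives $\|F\|^2=\sigma_kN^{-k}+O(N^{-k-1})$. Since $\sum|c_\nu|<\infty$, the triangle inequality gives $\|F-PF\|^2=O(N^{-k-1})$. Therefore
$$S_2(f,N)=\|PF\|^2+O(N^{-3})=\|F\|^2-\|F-PF\|^2+O(N^{-3})=\sigma_kN^{-k}+O(N^{-k-1}).\qquad∎$$
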